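\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}

\title{Tracy--Widom laws for general $\beta$:\\
Tail expansions and differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tracy and Widom expressed the limiting law $F_\beta$ of the largest eigenvalue
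of a Gaussian $\beta$-ensemble through a Painlev\'e transcendent when
$\beta=1,2,4$. In 2011, Ram\'irez, Rider, and Vir\'ag constructed $F_\beta$
for every $\beta>0$. Whether a formula of Painlev\'e type exists in this
generality has remained open. We first establish a complete expansion of the
right tail of $F_\beta$. We then show that $F_\beta$ satisfies no algebraic
differential equation when $\beta$ is transcendental. When $\beta$ is an
integer, any such equation has order greater than $\sqrt{\beta/6}$. Hence there
is no formula of Painlev\'e type for general $\beta$.
\end{abstract}

\noindent{\small\emph{2020 Mathematics subject classification}:
Primary 60B20; Secondary 34M15, 34M40, 12H05.}

\noindent{\small\emph{Keywords}: Tracy--Widom distribution; $\beta$-ensemble;
Painlev\'e equation; Differential transcendence; Riccati diffusion;
Stokes phenomenon.}

\section{Introduction}

Tracy and Widom~\cite{TW94,TW96} determined the fluctuations of the largest
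eigenvalue in the three classical Gaussian matrix ensembles. Their laws belong
to a family with one positive parameter, which we recall first.

For $\beta>0$, the \emph{Gaussian $\beta$-ensemble} is the probability measure
on $\R^N$ with density proportional to
\[
 \prod_{j<l}|\lambda_j-\lambda_l|^\beta\prod_j\ee^{-\beta\lambda_j^2/4}.
\]
Ram\'irez, Rider, and Vir\'ag~\cite{RRV} proved that
$N^{1/6}(\max_j\lambda_j-2\sqrt N)$ converges in law. The limiting distribution
function $F_\beta$ is the \emph{Tracy--Widom law} with parameter $\beta$. For
example,
\[
 F_2(x)=\exp\Bigl(-\int_x^\infty(y-x)q(y)^2\dd y\Bigr),\qquad q''=xq+2q^3,
\]
where $q$ is the Hastings--McLeod solution of the second Painlev\'e equation.
The same function $q$ gives $F_1$ and $F_4$.

Bloemendal and Vir\'ag~\cite{BV} described every $F_\beta$ by a linear partial
differential equation in two variables. For even $\beta$,
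Rumanov~\cite{Rum15} related that equation to a system of ordinary differential
equations whose size grows with $\beta$. The case $\beta=6$ was developed by
Rumanov~\cite{Rum16}, by Grava, Its, Kapaev, and Mezzadri~\cite{GIKM}, and by
Its and Prokhorov~\cite{IP}. These works belong to the search for a Painlev\'e
representation of $F_\beta$ with $\beta$ arbitrary. We formulate the question
so that every formula of that kind is allowed.

An \emph{algebraic differential equation} of order at most $r$ is a relation
\[
 P(x,y,y',\ldots,y^{(r)})=0,\qquad 0\neq P\in\C[x,Y_0,\ldots,Y_r].
\]
Its \emph{degree} is the total degree of $P$. A function that solves such an
equation is \emph{D-algebraic}; any other function is \emph{differentially
transcendental}. D-algebraic analytic functions are closed under algebraic
operations, integration, composition, and inversion. They include the
Painlev\'e transcendents and the components of solutions of any finite system
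$\mathbf y'=\mathbf R(x,\mathbf y)$ with $\mathbf R$ algebraic. In particular,
$F_1$, $F_2$, and $F_4$ are D-algebraic.

\begin{problem}\label{prob}
Is $F_\beta$ D-algebraic for every $\beta>0$?
\end{problem}

We answer Problem~\ref{prob} in the negative. The obstruction lies in the right
tail, so we begin by expanding that tail to all orders.

\begin{theorem}\label{thm:tail}
For every $\beta>0$, the function $F_\beta$ is real analytic. As $x\to+\infty$,
\begin{equation}\label{eq:tail}
 1-F_\beta(x)\sim\frac{\Gamma(\beta/2)}{2\pi(4\beta)^{\beta/2}}\,
 x^{-3\beta/4}\ee^{-\frac23\beta x^{3/2}}\sum_{m\geq0}c_m(\beta)x^{-3m/2},
\end{equation}
where $c_0=1$ and $c_m\in\Q[\beta,\beta^{-1}]$. This expansion may be
differentiated any number of times.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\beta>0$.
\begin{enumerate}
\item If $\beta$ is transcendental, then $F_\beta$ is differentially
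transcendental.
\item For given $r$ and $D$, there are only finitely many $\beta$ for which
$F_\beta$ satisfies an algebraic differential equation of order at most $r$ and
degree at most $D$.
\item If $\beta$ is an integer, then every algebraic differential equation for
$F_\beta$ has order greater than $\sqrt{\beta/6}$.
\end{enumerate}
\end{theorem}

Thus the parameters that admit a formula of Painlev\'e type form a countable
set. By (iii), no equations of bounded order cover even the integer parameters.
We know of no earlier result that excludes such equations for any $\beta$. Our
theorem does not decide whether $F_\beta$ is D-algebraic at a given algebraic
value of $\beta$.

The expansion \eqref{eq:tail} was predicted by Borot and Nadal~\cite{BN}; for
its leading term see also Forrester~\cite{For}. Dumaz and Vir\'ag~\cite{DV}
proved that the tail equals $x^{-3\beta/4+o(1)}\ee^{-\frac23\beta x^{3/2}}$.
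We need all orders and all derivatives, and we prove them here.

The method for Theorem~\ref{thm:main} comes from the work of Liu, Liu, and Xin
on Young tableaux with walls~\cite[Theorem~4.2]{LLX}. They linearize a
differential equation of least degree at a factorially divergent series. The
leading terms then give a nonzero polynomial that vanishes at the growth
constant of the series. In their case this constant is transcendental, which is
a contradiction. Related linearizations occur in Borinsky~\cite{Bor} and in
\'Ecalle's alien calculus~\cite{Eca}.

In our case the exponential rates are rational at integer $\beta$, so a single
rate gives no contradiction. We show instead that the polynomial must vanish at
more than $\sqrt{\beta/6}$ different rates. This bounds the order from below.
The bound then passes from the integers to every transcendental $\beta$, because
the $c_m$ are Laurent polynomials over $\Q$.

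Three sections follow. Section~\ref{sec:formal} recalls the diffusion that
defines $F_\beta$ and gives a recursion for the $c_m$. Section~\ref{sec:tail}
establishes Theorem~\ref{thm:tail}. Section~\ref{sec:main} contains the
linearization criterion and the proof of Theorem~\ref{thm:main}.

\section{The diffusion and its formal solution}\label{sec:formal}

Throughout the paper we put
\[
 a=\frac\beta2,\qquad b=\frac2\beta,\qquad T(x)=1-F_\beta(x).
\]
For a constant $\gamma$, define
\[
 \K_\gamma=\partial_x+b\,\partial_w^2+(x-w^2)\partial_w+\gamma w.
\]
The operator $\K_0$ is the one in~\cite{BV}. The tail coefficients will come
from $\K_\beta$.

\subsection{The Riccati diffusion}

Let $B$ be a standard Brownian motion, and let $x\in\R$. Let $\psi$ solve
\[
 \mathrm d\psi'=(x+t)\psi\dd t+\sqrt{2b}\,\psi\dd B,\qquad
 \psi(0)=0,\quad\psi'(0)=1.
\]
Write $\zeta\in(0,\infty]$ for its first positive zero. Then $p=\psi'/\psi$
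satisfies
\[
 \mathrm dp=\sqrt{2b}\dd B+(x+t-p^2)\dd t.
\]
It starts from $+\infty$ and reaches $-\infty$ at time $\zeta$. The one fact we
need about $F_\beta$ is the following formula~\cite[Theorem~1.2]{RRV}:
\begin{equation}\label{eq:RRV}
 T(x)=\mathbb P_x(\zeta<\infty).
\end{equation}

Suppose that $U$ is continuous on $[x_0,\infty)\times[-\infty,+\infty]$ and of
class $C^{1,2}$ for finite $w$. For $x\geq x_0$, consider
\begin{equation}\label{eq:process}
 U\bigl(x+t\wedge\zeta,\ p_{t\wedge\zeta}\bigr).
\end{equation}
This process is bounded on bounded time intervals. By It\^o's formula, it is a
supermartingale if $\K_0U\leq0$ and a submartingale if $\K_0U\geq0$. The same
holds when $p$ starts from a finite point.

\subsection{A recursion for the coefficients}

Set $\xi=w+\sqrt x$ and $v=\sqrt x/\xi$. Define a linear operator on
polynomials in $v$ by
\[
 \mathcal Av^j=\frac j2v^j+\frac{\beta-j}2v^{j+1}
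               +b(\beta-j)(\beta-j-1)v^{j+2}.
\]
Let $h=\phi(x)\xi^\beta k(x,v)$, where $k$ is a polynomial in $v$, and put
$u=\phi'/\phi$. We have $x-w^2=\xi(2\sqrt x-\xi)$. At fixed $w$ we also have
$\xi_x/\xi=v/(2x)$ and $v_x/v=(1-v)/(2x)$. The chain rule therefore gives
\begin{equation}\label{eq:Kh}
 \frac{\K_\beta h}{\phi\,\xi^\beta}
 =(u+\beta\sqrt x)k+\sqrt x\,(1-2v)k_v+k_x+\frac1x\mathcal Ak .
\end{equation}

\begin{proposition}\label{prop:formal}
There is exactly one pair of formal series
\[
 \hat u=-\beta\sqrt x+\sum_{m\geq0}u_mx^{-1-3m/2},\qquad
 \hat k=1+\sum_{m\geq1}k_m(v)x^{-3m/2},
\]
with polynomials $k_m$ vanishing at $v=0$, that makes the right side of
\eqref{eq:Kh} zero. The $u_m$ and the coefficients of the $k_m$ belong to
$\Q[\beta,\beta^{-1}]$.
\end{proposition}

\begin{proof}
Put $k_0=1$. The coefficient of $x^{-1-3m/2}$ vanishes exactly when
\[
 (1-2v)k_{m+1}'+u_m+\sum_{j<m}u_jk_{m-j}-\frac{3m}2k_m+\mathcal Ak_m=0.
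\]
Evaluation at $v=1/2$ determines $u_m$. Division by $1-2v$ and integration
from $0$ then determine $k_{m+1}$. Both steps preserve the coefficient ring.
\end{proof}

The first two steps give
\[
 u_0=\frac12-\frac{3\beta}4,\qquad
 u_1=\frac{39\beta^2-54\beta+20}{32\beta}.
\]
Define $\hat\phi$ by $\hat\phi'=\hat u\hat\phi$ and $\hat T$ by
$\hat T'=-\beta\hat\phi$, in the forms
\[
 \hat\phi=x^{u_0}\ee^{-\frac23\beta x^{3/2}}\sum_{m\geq0}\phi_mx^{-3m/2},\qquad
 \hat T=x^{-3\beta/4}\ee^{-\frac23\beta x^{3/2}}\sum_{m\geq0}c_mx^{-3m/2},
\]
with $\phi_0=c_0=1$. Then $\phi_m\in\Q[\beta,\beta^{-1}]$, and
\[
 c_m=\phi_m-\Bigl(\frac34+\frac{3(m-1)}{2\beta}\Bigr)c_{m-1}\qquad(m\geq1).
\]
These are the coefficients in \eqref{eq:tail}. The classical parameters give
the values below.
\begin{center}
\begin{tabular}{@{}rrrr@{}}
\toprule
$\beta$ & $u_0$ & $u_1$ & $c_1$\\
\midrule
1 & $-1/4$ & $5/32$ & $-41/48$\\
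2 & $-1$ & $17/16$ & $-35/24$\\
4 & $-5/2$ & $107/32$ & $-143/48$\\
\bottomrule
\end{tabular}
\end{center}

\section{The proof of Theorem~\ref{thm:tail}}\label{sec:tail}

We turn the formal solution of $\K_\beta h=0$ into an approximate solution of
$\K_0G=0$. The process \eqref{eq:process} then compares $G$ with $T$. In this
section $s=\sqrt x$, and constants may depend on $\beta$.

\subsection{The explosion time}

\begin{lemma}\label{lem:time}
There are $\kappa>0$ and $x_0$ such that
\[
 \E_x[\ee^{\kappa\zeta};\,\zeta<\infty]\leq4\ee^{\kappa\max(x_0-x,0)}
 \qquad(x\in\R).
\]
For $x\geq x_0$, we have $p_t+\sqrt{x+t}\to\infty$ almost surely on
$\{\zeta=\infty\}$.
\end{lemma}

\begin{proof}
Let $\Theta(\xi)=\ee^{-\xi^2}$ for $\xi\geq0$, and let
$\Theta(\xi)=\frac12+\frac12(1+4\xi^2)^{-1/2}$ for $\xi\leq0$. This function is
$C^2$, with $0<\Theta\leq1$, $\xi\Theta'\leq0$, and $\Theta''(0)=-2$. For
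$\xi=w+s$,
\[
 \K_0\Theta=b\Theta''+\Bigl(\xi(2s-\xi)+\frac1{2s}\Bigr)\Theta'.
\]
Choose $\delta>0$ with $\Theta''\leq-1$ on $[-\delta,\delta]$. For large $x$ we
obtain four bounds.
\begin{itemize}
\item If $|\xi|\leq\delta$, then $\K_0\Theta\leq-b/2$.
\item If $\xi\leq-\delta$, then $\Theta'\geq c/\xi^2$ and
$|\Theta''|\leq C/|\xi|^3$ for fixed $c,C>0$. The coefficient of $\Theta'$ is
at most $-\xi^2-s|\xi|$. Hence $\K_0\Theta\leq-c$.
\item If $\delta\leq\xi\leq s$, then
$\K_0\Theta\leq(4b-2s)\xi^2\Theta\leq-\Theta$.
\item If $\xi\geq s$, then
$\K_0\Theta+\Theta=O(\xi^3\ee^{-\xi^2})=O(x^{3/2}\ee^{-x})$.
\end{itemize}
Put $U=\Theta+\ee^{-x/2}$ and $\kappa=\min(b/2,c,1/4)$. These bounds give
$\K_0(\ee^{\kappa x}U)\leq0$ for all $x$ beyond some $x_0>0$.

We have $U\leq2$ and $U(x,-\infty)\geq1/2$. The supermartingale inequality gives
the bound $4$ for $x\geq x_0$ and any starting point. The Markov property
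extends the estimate to $x<x_0$. Finally, a nonnegative supermartingale
converges almost surely. Hence $U(x+t,p_t)\to0$ on $\{\zeta=\infty\}$, which is
the last assertion.
\end{proof}

\subsection{An integral transform}

Put $V(w)=a(xw-w^3/3)$, and define
\[
 \mathcal Lg=g_x+\bigl(bg_w+(x-w^2)g\bigr)_w,\qquad
 (\mathcal Iq)(x,w)=\int_w^\infty(y-w)^a\ee^{V(y)-V(w)}q(x,y)\dd y.
\]
Fractional integrals of this kind are known as symmetries of the quantum
Painlev\'e equations~\cite{Nag12}. We check the identity that we need.

\begin{lemma}\label{lem:intertwine}
Let $q$ be smooth and vanish for $y\leq0$. Assume that $q$ and its derivatives
grow at most polynomially in $y$, locally uniformly in $x$. Then
$\mathcal L\mathcal Iq=\mathcal I\K_\beta q$.
\end{lemma}

\begin{proof}
Write $f=\ee^Vq$ and $J(w)=\int_0^\infty\eta^af(w+\eta)\dd\eta$. Then
$\mathcal Iq=\ee^{-V}J$. Direct differentiation gives
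\begin{align*}
 \ee^{V}\mathcal L\mathcal Iq&=J_x+bJ_{ww}-(x-w^2)J_w-awJ,\\
 \ee^{V}\K_\beta q&=f_x+bf_{yy}-(x-y^2)f_y+(a+2)yf.
\end{align*}
With $y=w+\eta$, it follows that
\[
 \ee^V(\mathcal L\mathcal Iq-\mathcal I\K_\beta q)
 =-\int_0^\infty\eta^a\bigl[\eta(2w+\eta)f_y+(aw+(a+2)y)f\bigr]\dd\eta.
\]
The integrand is the $\eta$-derivative of $\eta^{a+1}(2w+\eta)f(w+\eta)$, so
the integral is zero.
\end{proof}

Fix $M\geq1$. Truncate $\hat u$ to the terms with $m<M$ and $\hat k$ to those
with $m\leq M$, and call the results $u$ and $k$. Let $\phi$ solve
$\phi'=u\phi$ with $\phi\sim x^{u_0}\ee^{-\frac23\beta x^{3/2}}$. Put
$h=\phi\,\xi^\beta k$. For $w\geq0$ we have $0<v\leq1$. Thus \eqref{eq:Kh}
gives, uniformly for $w\geq0$ and large $x$,
\[
 h=\phi\,\xi^\beta(1+O(x^{-3/2})),\qquad \K_\beta h=O(x^{-M-1}h).
\]
Take a smooth $\chi\geq0$ with $\chi(w)=0$ for $w\leq0$ and $\chi(w)=1$ for
$w\geq1$. Define
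\[
 g=\mathcal I(\chi h)>0,\qquad
 G(x,w)=\int_w^\infty g(x,y)\dd y+c_*\int_x^\infty\phi(y)\dd y,
\]
where $c_*=\Gamma(a)b^a$. Write $\mu(x)=G(x,-\infty)$.

\begin{proposition}\label{prop:G}
For large $x$, the function $G$ is finite and continuous up to $w=\pm\infty$.
There is a constant $C$ such that
\begin{equation}\label{eq:Gerror}
 |\K_0G|\leq Cx^{-M-1}G,\qquad|\mu'|\leq Cx^{-M-1}\mu.
\end{equation}
As $x\to\infty$, we have $\mu(x)\to\mu_\infty:=8^a\pi b$ and
$G(x,1-\sqrt x)\to0$.
\end{proposition}

\begin{proof}
We have
\[
 |\K_\beta(\chi h)|\leq Cx^{-M-1}\chi h+Cx\,\mathbf 1_{[0,1]}h.
\]
For $0\leq y\leq1$, the values $h(y)$ and $h(y+2)$ are comparable, and
$V(y+2)-V(y)\geq a(2x-9)$. Shifting $y$ to $y+2$ in the integral shows that
$\mathcal I(\mathbf 1_{[0,1]}h)\leq C\ee^{-2ax}g$. By
Lemma~\ref{lem:intertwine},
\begin{equation}\label{eq:Lg}
 |\mathcal Lg|\leq Cx^{-M-1}g\qquad(w\in\R).
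\end{equation}

For $w\geq2s$ and $\eta\geq0$, we have $V(w+\eta)-V(w)\leq-3aw^2\eta/4$. Hence
$g\leq C\phi\,w^{-2}$ there. Likewise $g_x=O(w^{-2})$, locally uniformly in $x$.
As $w\to-\infty$, the factor $\ee^{-V(w)}$ makes $g$ and its derivatives decay
faster than any power. So $G$ is finite and continuous up to $w=\pm\infty$, and
we may differentiate under the integral.

Since $ab=1$, an integration by parts gives
\[
 bg_w+(x-w^2)g
 =-\int_0^\infty\eta^{a-1}\ee^{V(w+\eta)-V(w)}(\chi h)(w+\eta)\dd\eta.
\]
Rescale $\eta$ by $b/w^2$, and use $h/w^\beta\to\phi$. The right side then
tends to $-c_*\phi$ as $w\to+\infty$. Consequently
\[
 \K_0G=\int_w^\infty\mathcal Lg\dd y,\qquad\mu'=\int_\R\mathcal Lg\dd y.
\]
Together with \eqref{eq:Lg}, this proves \eqref{eq:Gerror}.

It remains to evaluate $\int g\dd w$. The range $w\geq2s$ contributes
$O(\phi)$. On the rest of the domain we have $w\leq2s$ and $y\geq\max(w,0)$.
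There $V(y)-V(w)$ has its only maximum at $(w,y)=(-s,s)$, with value
$\frac23\beta s^3$. Its quadratic part is $-as((w+s)^2+(y-s)^2)$. After scaling
both variables by $s$, Laplace's method gives
\[
 \int_\R g\dd w\sim
 \frac{\pi b}s\,(2s)^{a+\beta}\phi\,\ee^{\frac23\beta s^3}
 \longrightarrow8^a\pi b.
\]
It also shows that the mass outside $|w+s|\leq1$ tends to zero.
\end{proof}

\subsection{Comparison and differentiation}

With $C$ as in \eqref{eq:Gerror}, put
\[
 \mathcal E(x)=\exp\Bigl(C\int_x^\infty y^{-M-1}\dd y\Bigr)=1+O(x^{-M}).
\]
Then
\[
 \K_0(\mathcal EG)\leq0\leq\K_0(G/\mathcal E),\qquad
 \mu/\mathcal E\leq\mu_\infty\leq\mathcal E\mu.
\]
Both $\mathcal EG$ and $G/\mathcal E$ are bounded, since $G\leq\mu$. Insert them
in \eqref{eq:process} and let $t\to\infty$. On $\{\zeta=\infty\}$ both processes
tend to zero, by Lemma~\ref{lem:time} and Proposition~\ref{prop:G}. Hence
\eqref{eq:RRV} gives
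\[
 G(x,+\infty)/\mathcal E(x)\leq\mu_\infty T(x)\leq\mathcal E(x)G(x,+\infty).
\]
In other words,
\begin{equation}\label{eq:E}
 E(x):=T(x)-\frac{c_*}{\mu_\infty}\int_x^\infty\phi(y)\dd y=O(x^{-M}T(x)).
\end{equation}
Since $M$ is arbitrary and
\[
 \frac{c_*}{\beta\mu_\infty}=\frac{\Gamma(\beta/2)}{2\pi(4\beta)^{\beta/2}},
\]
we obtain \eqref{eq:tail}.

We turn to the derivatives. Replacing $x$ by $x+z$, with $z$ real, amounts to
giving $B$ the drift $z/\sqrt{2b}$. The Cameron--Martin formula at the stopping
time $\zeta$ gives
\begin{equation}\label{eq:CM}
 \E_{x+z}[\Psi(\zeta);\,\zeta<\infty]=\E_x[Z_z\Psi(\zeta);\,\zeta<\infty],
 \qquad
 Z_z=\exp\Bigl(\frac{zB_\zeta}{\sqrt{2b}}-\frac{z^2\zeta}{4b}\Bigr),
\end{equation}
for every measurable $\Psi\geq0$. For complex $z$ with $|z|\leq\delta$,
\[
 |Z_z|\leq(Z_\delta+Z_{-\delta})\,\ee^{\delta^2\zeta/(2b)}.
\]
If $\theta=\delta^2/(2b\kappa)\leq1$, this bound is integrable on
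$\{\zeta<\infty\}$, by \eqref{eq:CM} and Lemma~\ref{lem:time}. Therefore
$\E_x[Z_z;\,\zeta<\infty]$ extends $T(x+z)$ holomorphically to $|z|<\delta$.
This proves that $F_\beta$ is real analytic.

Now take $x$ large and $\delta=1/x$. H\"older's inequality gives
\[
 |T(x+z)|\leq\sum_\pm\E_{x\pm\delta}[\ee^{\theta\kappa\zeta};\,\zeta<\infty]
 \leq\sum_\pm4^\theta\,T(x\pm\delta)^{1-\theta}=O(T(x)).
\]
The last step uses $\theta=O(x^{-2})$ and \eqref{eq:tail}. The explicit term in
\eqref{eq:E} obeys the same bound. Thus $E=O(T(x))$ on the disc of radius $1/x$
about $x$, and $E=O(x^{-M}T(x))$ on its real diameter.

Cauchy's estimate gives $E^{(2j)}=O(x^{2j}T(x))$ on the middle half of that
diameter. The Landau--Kolmogorov inequality on this interval then gives
\[
 E^{(j)}(x)=O(x^{j-M/2}T(x)).
\]
As $M$ is arbitrary, \eqref{eq:tail} may be differentiated $j$ times. The proof
of Theorem~\ref{thm:tail} is complete.

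\section{Excluding a Painlev\'e formula for general $\beta$}\label{sec:main}

Let $\mathbb L=\C((x^{-1/2}))$. We work in the differential ring
\[
 \mathcal R=\bigoplus_{\lambda\in\R,\ \rho\in\R/\frac12\Z}
 \ee^{\lambda x^{3/2}}x^\rho\,\mathbb L.
\]
Elements of the summand with indices $\lambda,\rho$ are said to have
\emph{type} $(\lambda,\rho)$. Differentiation preserves types, and
multiplication adds them. A \emph{homogeneous equation} is an algebraic
differential equation whose polynomial is homogeneous in $Y_0,\ldots,Y_r$. We
abbreviate $P(x,y,\ldots,y^{(r)})$ to $P[y]$.

\subsection{A linearization criterion}

For $0\leq k\leq n$, let $\hat y_k$ be a nonzero element of type
$(\lambda_0+k\omega,\rho_k)$, where $\omega\neq0$. Call $l\in\{1,\ldots,n\}$
\emph{nonresonant} if
\[
 (\rho_l-\rho_0)-\sum_{j=1}^m(\rho_{k_j}-\rho_0)\notin\tfrac12\Z
\]
whenever $l=k_1+\cdots+k_m$ with $m\geq2$ and all $k_j\geq1$.

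The next proof follows the plan of \cite[Theorem~4.2]{LLX}. There the nonlinear
terms are removed by a convolution estimate. Here they are removed because they
have the wrong type.

\begin{theorem}\label{thm:criterion}
Assume that every homogeneous equation satisfied by $\hat y_0$ is also satisfied
by $\hat y_0+\cdots+\hat y_n$. Then the order of any such equation is greater
than the number of nonresonant indices.
\end{theorem}

\begin{proof}
Suppose that $\hat y_0$ satisfies a homogeneous equation of order at most $r$.
Choose one, $P$, whose degree $d$ in the $Y$ variables is least. Then $d\geq1$.
Put $H_j=(\partial P/\partial Y_j)[\hat y_0]$. By the choice of $d$, we have
$H_j\neq0$ whenever $Y_j$ occurs in $P$. For these $j$, write
\[
 H_j=\hat y_0^{\,d-1}\bigl(h_jx^{\nu_j}+\text{lower powers of }x\bigr),
 \qquad h_j\neq0.
\]

Let $S=\hat y_1+\cdots+\hat y_n$. Taylor's formula gives
\begin{equation}\label{eq:Taylor}
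 0=P[\hat y_0+S]=\sum_jH_jS^{(j)}+Q,
\end{equation}
where each term of $Q$ contains at least two factors taken from
$\hat y_1,\ldots,\hat y_n$ and their derivatives. A term whose factors have
indices $k_1,\ldots,k_m\geq1$ is of type
\[
 \Bigl(d\lambda_0+\omega\sum_jk_j,\ \ d\rho_0+\sum_j(\rho_{k_j}-\rho_0)\Bigr).
\]
If $l$ is nonresonant, no term of $Q$ has the type of
$\sum_jH_j\hat y_l^{(j)}$. Taking that component of \eqref{eq:Taylor}, we obtain
\begin{equation}\label{eq:linear}
 \sum_jH_j\hat y_l^{(j)}=0.
\end{equation}
Euler's identity for homogeneous polynomials gives \eqref{eq:linear} for $l=0$
as well.

Put $K_l=\frac32(\lambda_0+l\omega)$. Then
$\hat y_l^{(j)}/\hat y_l=K_l^jx^{j/2}+\text{lower powers of }x$. Let
$\nu=\max_j(\nu_j+j/2)$. Divide \eqref{eq:linear} by
$\hat y_0^{\,d-1}\hat y_l$ and take the coefficient of $x^\nu$. This yields
\[
 \sum_{\nu_j+j/2=\nu}h_jK_l^j=0.
\]
The polynomial on the left is nonzero, has degree at most $r$, and does not
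depend on $l$. It vanishes at $K_0$ and at $K_l$ for each nonresonant $l$.
These numbers are distinct, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} by specialization}

To apply the criterion we need the companions $\hat y_1,\ldots,\hat y_n$ of
$\hat\phi$. For integer $\beta$ they are supplied by the following lemma, which
is proved in Section~\ref{subsec:integral}.

\begin{lemma}\label{lem:companions}
Let $\beta=n$ be a positive integer. There are nonzero elements
$\hat y_0,\ldots,\hat y_n$ of $\mathcal R$ with the following properties.
\begin{enumerate}
\item The element $\hat y_k$ has type $\bigl(-\frac23(n-2k),\ u_0-3k^2/n\bigr)$.
\item The element $\hat y_0$ is a constant multiple of $\hat\phi$.
\item Every homogeneous equation satisfied by $\hat y_0$ is satisfied by
$\hat y_0+\cdots+\hat y_n$.
\end{enumerate}
\end{lemma}

We start with two observations that hold for all $\beta>0$.

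Suppose that $F_\beta$ satisfies an equation of order at most $r$ and degree at
most $D$ on some interval. By analyticity it does so on $\R$. Then $T$ satisfies
an equation $P[T]=0$ with the same bounds. Let $P_d$ be the nonzero homogeneous
part of $P$ of lowest degree $d$ in the $Y$ variables. By
Theorem~\ref{thm:tail}, each $T^{(j)}/T$ has the asymptotic expansion
$\hat T^{(j)}/\hat T\in\mathbb L$. The parts of higher degree contribute
$O(x^CT)$ to $P[T]/T^d$. This is smaller than every power of $x$, and so
\begin{equation}\label{eq:formalADE}
 P_d\bigl(x,1,\hat T'/\hat T,\ldots,\hat T^{(r)}/\hat T\bigr)=0.
\end{equation}

Next, a relation \eqref{eq:formalADE} gives a homogeneous equation of order at
most $r$ for $\hat\phi$. Indeed, it shows that $q=\hat T'/\hat T$ satisfies an
equation of order less than $r$. The field $\C(x,q,q',\ldots)$ therefore has
transcendence degree less than $r$ over $\C(x)$. It contains the $r$ elements
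\[
 \hat\phi^{(j)}/\hat\phi=\hat T^{(j+1)}/\hat T'\qquad(1\leq j\leq r).
\]
These are then algebraically dependent over $\C(x)$, as required.

Now let $\beta=n$ be an integer, and let $l\geq1$ satisfy $6l^2\leq n$. If
$l=k_1+\cdots+k_m$ with $m\geq2$ and all $k_j\geq1$, then
\[
 0<\frac3n\Bigl(l^2-\sum_jk_j^2\Bigr)<\frac12.
\]
So $l$ is nonresonant for the family in Lemma~\ref{lem:companions}. By
Theorem~\ref{thm:criterion}, a relation \eqref{eq:formalADE} forces
\begin{equation}\label{eq:order}
 r\geq\lfloor\sqrt{n/6}\rfloor+1.
\end{equation}
This proves part (iii).

For the other two parts, fix $r\geq1$ and $D$. Consider the finitely many
monomials of degree at most $D$ in
\[
 x,\quad\hat T'/\hat T,\quad\ldots,\quad\hat T^{(r)}/\hat T.
\]
Form a matrix with one column for each monomial, listing its coefficients as an
element of $\mathbb L$. Since $c_0=1$ and $c_m\in\Q[\beta,\beta^{-1}]$, all
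entries are Laurent polynomials in $\beta$ over $\Q$.

At $\beta=6r^2$, the columns are linearly independent by \eqref{eq:order}. Hence
some maximal minor $\Delta_{r,D}\in\Q[\beta,\beta^{-1}]$ is not the zero
polynomial. On the other hand, suppose that $F_\beta$ satisfies an equation of
order at most $r$ and degree at most $D$. Then \eqref{eq:formalADE} makes the
columns dependent, and
\[
 \Delta_{r,D}(\beta)=0.
\]
This equation has finitely many solutions, all of them algebraic. Parts (i) and
(ii) follow. Only Lemma~\ref{lem:companions} remains to be proved.

\subsection{An integral representation}\label{subsec:integral}

Let $\beta=n$ be a positive integer, so that $b=2/n$. For
$\operatorname{Re}\sigma>0$, put $t_j=\sigma+\ii\tau_j$ and
\[
 W=\prod_{j=1}^n\ee^{t_j^3/3-xt_j}\prod_{j<l}|\tau_j-\tau_l|^{2b},\qquad
 \Pi=\prod_{j=1}^n(w+t_j).
\]
Define
\[
 H(x,w)=\int_{\R^n}\Pi\,W\dd\tau,\qquad Y(x)=\int_{\R^n}W\dd\tau.
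\]
Thus $H$ is a polynomial in $w$ with leading coefficient $Y$. For even $n$, the
integral $Y$ is a multiple of the soft-edge density of Desrosiers and
Forrester~\cite{DF}, who also studied its oscillations. Integrals such as $H$
appear in~\cite{Nag11}. We derive the properties that we use.

The integrands have Gaussian decay, so $H$ and $Y$ are entire in $x$. They do
not depend on $\sigma$, because $\sum_j\partial_{\tau_j}$ annihilates the
differences $\tau_j-\tau_l$. Moreover, with
$\partial_{t_j}=-\ii\partial_{\tau_j}$,
\[
 \sum_j\partial_{t_j}\frac{\Pi\,W}{w+t_j}
 =\Bigl[\Bigl(\sum_jt_j-nw\Bigr)\Pi+(w^2-x)\Pi_w-b\,\Pi_{ww}\Bigr]W.
\]
Since $b>0$, the function $W$ is absolutely continuous in each variable. So the
left side has integral zero, and
\begin{equation}\label{eq:KH}
 \K_nH=0.
\end{equation}
We expand $Y$ first around the positive axis and then on the negative axis.

\medskip\noindent\emph{The positive axis.}
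For $|\arg x|\leq2\pi/3$, take $\sigma=\sqrt x$. Then
\[
 Y=\ee^{-\frac23n\sigma^3}\int_{\R^n}
 \ee^{-\sigma\sum\tau_j^2}\,\ee^{-\frac\ii3\sum\tau_j^3}
 \prod_{j<l}|\tau_j-\tau_l|^{2b}\dd\tau .
\]
Expand the cubic exponential in its Taylor series. The odd terms integrate to
zero. The term of order zero is a positive multiple of $x^{u_0}$, because
$u_0=-(n+bn(n-1))/4$. Hence $Y$ has an expansion of the same form as $\hat\phi$.

For $H$, the integrand has the extra factor
$\xi^n\prod_j(1+\ii v\tau_j/\sigma)$. Thus $H/(Y\xi^n)$ has an expansion of the
form of $\hat k$. By \eqref{eq:KH} and the uniqueness in
Proposition~\ref{prop:formal}, the expansion of $Y$ is a nonzero multiple of
$\hat\phi$.

The Taylor remainder after $N$ terms is at most $|\sum\tau_j^3|^N/N!$. Relative
to the leading term, its integral is at most
\[
 C^{N+1}\frac{\Gamma(3N/2+C)}{N!}\,|\sigma|^{-3N/2}
 \leq C_1^{N+1}(N!)^{1/2}|\sigma|^{-3N/2}.
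\]
So $x^{-u_0}\ee^{\frac23nx^{3/2}}Y$ has a Gevrey expansion of order $1/3$ in
$1/\sigma$ on $|\arg\sigma|\leq\pi/3$. That is, the remainder after $m$ terms is
at most $C_2^{m+1}(m!)^{1/3}|\sigma|^{-m}$.

We use two standard facts~\cite[Chapter~4]{Bal}. Such expansions are preserved
by sums, products, and derivatives, on slightly smaller sectors. A function
whose expansion of this kind is zero on a sector of opening greater than
$\pi/3$ vanishes identically (Watson's lemma).

Let $P$ be homogeneous of degree $d$ with $P[\hat\phi]=0$. Apply these facts to
$P[Y]$, divided by $(x^{u_0}\ee^{-\frac23nx^{3/2}})^d$ and by a suitable power
of $\sigma$. Since $Y$ is entire, we conclude that
\begin{equation}\label{eq:PY}
 P[Y]=0\quad\text{on }\C.
\end{equation}

\medskip\noindent\emph{The negative axis.}
Let $x=R\ee^{\ii\pi}$ with $R\to+\infty$, so that $\sqrt x=\ii\sqrt R$. Take
$\sigma=\sqrt R$, order the $\tau_j$, and put $t_j=\sqrt x\,z_j$. We get
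\begin{equation}\label{eq:negative}
 Y=n!\,R^{(n+bn(n-1))/2}\int\prod_j\ee^{R^{3/2}\Phi(z_j)}
 \prod_{j<l}(z_l-z_j)^{2b}\dd z,
\end{equation}
where $\Phi(z)=\ii(z-z^3/3)$. Here $z_j=\alpha_j-\ii$ with
$\alpha_1<\cdots<\alpha_n$, and the powers are principal.

Move the line $z=\alpha-\ii$ by a linear homotopy to the graph
\[
 z(\alpha)=\alpha-\ii\,\frac{\alpha^2-1}{\alpha^2+1}.
\]
Throughout the homotopy, $\operatorname{Re}(z_l-z_j)>0$ for $j<l$, so the
integrand stays holomorphic. It has uniform Gaussian decay, and it vanishes on
the faces $\alpha_j=\alpha_{j+1}$. By Stokes' theorem, the integral is
unchanged.

For $z=\alpha+\ii\eta$ we have
$\operatorname{Re}\Phi=\eta(\alpha^2-1)-\eta^3/3$. On the new path this gives
\[
 \operatorname{Re}\Phi(z(\alpha))\leq-\frac23\,
 \frac{(\alpha^2-1)^2}{\alpha^2+1}.
\]
Near the points $\alpha=\pm1$,
\[
 \Phi(z(\alpha))=\pm\tfrac23\ii-2(\alpha\mp1)^2+O(|\alpha\mp1|^3).
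\]
Up to an exponentially small error, \eqref{eq:negative} is therefore a sum of
$n+1$ local integrals. In the $k$th one, the first $k$ variables are near $-1$
and the other $n-k$ are near $1$.

Put $\alpha_j=\pm1+R^{-3/4}\alpha_j'$ in that integral. Within either cluster,
$(z_l-z_j)^{2b}$ is $|\alpha_l-\alpha_j|^{2b}$ times a nonvanishing analytic
function symmetric in $\alpha_j,\alpha_l$. Between the clusters, it is analytic
and nonvanishing. Laplace's method thus gives a complete expansion in powers of
$R^{-3/4}$. The odd powers cancel under $\alpha'\mapsto-\alpha'$, after
symmetrizing within each cluster. The expansion has the form
\[
 \hat y_k=\ee^{-\frac23(n-2k)x^{3/2}}x^{\rho_k}
 \bigl(A_{k,0}+A_{k,1}x^{-3/2}+\cdots\bigr),
\]
with
\begin{align*}
 \rho_k&=\frac{n+bn(n-1)}2
   -\frac34\bigl(n+bk(k-1)+b(n-k)(n-k-1)\bigr)\\
 &=u_0+\frac32bk(n-k)=u_0+3k-\frac{3k^2}n .
\end{align*}
The coefficient $A_{k,0}$ is a nonzero constant times two positive integrals of
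the form $\int\ee^{-2\sum\alpha_j'^2}\prod|\alpha_j'-\alpha_l'|^{2b}\dd\alpha'$.
Hence $\hat y_k\neq0$, and part (i) of Lemma~\ref{lem:companions} holds.

Each derivative of $Y$, and each coefficient of $H$ or of its derivatives, is an
integral of the same kind with an extra polynomial factor. All of them therefore
have expansions in $\mathcal R$, and these expansions may be differentiated term
by term. Such expansions are unique. Indeed, in a nonzero element of
$\mathcal R$, the highest power of $R$ is multiplied by a nonzero finite sum
$\sum_\lambda A_\lambda\ee^{-\ii\lambda R^{3/2}}$, and this sum does not tend
to zero.

It follows that \eqref{eq:KH} holds separately for each of the $n+1$
exponentials. We have $\Pi=\xi^n\prod_j(1+v(z_j-1))$. So the part of $H$ with
$k=0$ equals $\hat y_0\xi^n$ times a series of the form of $\hat k$.
Proposition~\ref{prop:formal} shows that $\hat y_0$ is a multiple of $\hat\phi$.
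This is part (ii).

Finally, let $P$ be homogeneous with $P[\hat y_0]=0$. Then \eqref{eq:PY} holds.
Its expansion on the negative axis is $P[\hat y_0+\cdots+\hat y_n]=0$, which is
part (iii). This proves Lemma~\ref{lem:companions}, and with it
Theorem~\ref{thm:main}.

\end{document}
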